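\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\Cm}{\mathsf{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\Dm}{|\nabla|}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the BMO dichotomy]{A short proof of the BMO dichotomy for transport-commutator estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
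Riesz commutator estimates require a bound on the gradient of the transport field. Hess-Childs, Rosenzweig, and Serfaty showed that a BMO bound can replace the usual $L^\infty$ bound exactly when the interaction is the one-dimensional logarithm. We give a short proof of both halves of this theorem. For the negative half, we fix the test functions and use fields that are linear on their supports, so that the commutator does not change while the norm of the field tends to zero. For the positive half, an exact formula expresses the commutator through second differences of the field, and the Cauchy--Schwarz inequality finishes the proof. No fractional Leibniz rule is needed, the constant is explicit, and the field need only be in the Zygmund class. We also shorten the proof of the same authors' regularity trade-off theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mean-field limits}
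Consider $N$ particles in $\R^d$ evolving by
\begin{equation}
\dot x_i=\frac1N\sum_{j\ne i}\mathbb{M}\nabla\g(x_i-x_j),
\end{equation}
where $\mathbb M$ is a constant matrix and $\g$ is the \emph{log/Riesz} potential
\begin{equation}\label{eq:g}
\g(x)\coloneqq\begin{cases}\frac1s|x|^{-s},& s\neq0,\\ -\log|x|,& s=0,\end{cases}\qquad -2<s<d.
\end{equation}
The \emph{mean-field problem} is to show that the empirical measure $\mu_N$ of the particles stays close to a solution $\mu$ of $\p_t\mu+\operatorname{div}(\mu\,\mathbb M\nabla\g*\mu)=0$. The modulated energy method \cite{Due16,Ser20,NRS22} does this by a Gr\"onwall argument for the Riesz energy of $\mu_N-\mu$.

\subsection{Modulated energy and commutators}
For a zero-mean function $f$, the Riesz energy is a multiple of $\|f\|_{\dot H^{(s-d)/2}}^2$. Its variation along a vector field $v$ is given by the \emph{commutator form}
\begin{equation}\label{eq:C}
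\Cm_v(f,g)\coloneqq\int_{(\R^d)^2}(v(x)-v(y))\cdot\nabla\g(x-y)f(x)g(y)\,dx\,dy.
\end{equation}
The Gr\"onwall argument rests on a renormalized version of the estimate
\begin{equation}\label{eq:CE}
|\Cm_v(f,g)|\le C\Big(\|\nabla v\|_{L^\infty}+\|\Dm^{\frac{d-s}{2}}v\|_{L^{\frac{2d}{d-s-2}}}\indic_{s<d-2}\Big)\|f\|_{\dot H^{\frac{s-d}{2}}}\|g\|_{\dot H^{\frac{s-d}{2}}}.
\end{equation}
Bounds of this type were developed in \cite{LS18,Ser20,NRS22,RS26}, and the form above is \cite[Proposition 1.2]{HRS26}. See \cite{Ros26} for a survey and \cite{LR26} for a recent extension to other kernels. We will not use \eqref{eq:CE}.

\subsection{Transport regularity}
When $\mu$ has only scaling-critical Sobolev regularity, the gradient of the mean-field velocity lies in $\BMO$ but may be unbounded. One therefore asks whether \eqref{eq:CE} survives with $\|\nabla v\|_{\BMO}$ in place of $\|\nabla v\|_{L^\infty}$. Hess-Childs, Rosenzweig, and Serfaty \cite[Theorem 2.1]{HRS26} proved that it does if and only if $(d,s)=(1,0)$.

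Their counterexample is a field with a $\log\log$ singularity. They estimate its derivatives, test it against concentrating functions, and extract the leading asymptotics. For the positive result, they regroup the commutator into three terms. These are controlled by two endpoint fractional Leibniz estimates of Kenig--Ponce--Vega type \cite{KPV93,Li19}, together with the boundedness of the Hilbert transform on $\BMO$.

\subsection{Our contributions}
We reprove this theorem in a slightly stronger form (Theorem \ref{thm:main}). The negative half uses only Sobolev embedding and Mazur's lemma, and it involves no singular field and no asymptotics. The positive half uses only Plancherel's theorem, the Cauchy--Schwarz inequality, and one elementary integral.

Several of the ideas have antecedents. The kernel $k$ of Section \ref{ssec:neg} appears in \cite{HRS26} as the leading term of the asymptotics. Lemma \ref{lem:cut} is a version of the familiar fact that a ball has zero capacity at the critical Sobolev exponent (compare the logarithmic cutoffs of \cite{Mos71}).

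When $(d,s)=(1,0)$, the form \eqref{eq:C} is a Hankel form. Its boundedness for Zygmund fields is a version of known theorems on Hankel operators and paracommutators \cite{Pel82,Jan88,JP88}, and we claim no novelty for that statement. From that theory we borrow the idea of pairing the symbol with a product of holomorphic functions. Related half-space arguments appear in \cite{BA56,LSc20}. Our shortcut is the Calder\'on-type formula \eqref{eq:repro}, which produces the second difference of $v$ directly. We therefore need no extension of $v$, no dyadic decomposition, and no characterization of a function space. No result of the works just cited enters the proofs.

As a complement, we shorten the proof of the other counterexample theorem of \cite{HRS26} (Theorem \ref{thm:trade} below). We do not reprove the defective estimate or the mean-field application of that paper; see Section \ref{sec:RQ}.

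\subsection{Notation}
Functions are real-valued unless their definition shows otherwise. Complex-valued versions of the estimates follow by taking real and imaginary parts. We write $B$ for the open unit ball, $\jp{z}\coloneqq(1+|z|^2)^{1/2}$, and $\hat f(\xi)\coloneqq\int f(x)e^{-2\pi i\xi\cdot x}dx$. The operator $\Dm$ has symbol $|2\pi\xi|$, and $\|f\|_{\dot H^a}\coloneqq\|\Dm^af\|_{L^2}$. The $\BMO$ seminorm is the supremum over balls of the mean of $|u-\bar u|$, where $\bar u$ is the mean of $u$ on the ball. On the line, the second difference and the Zygmund seminorm are
\[
D_tu(x)\coloneqq u(x+t)+u(x-t)-2u(x),\qquad [u]_Z\coloneqq\sup_{t>0}\frac{\|D_tu\|_{L^\infty}}{t}.
\]
The notation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on the functions and parameters that have been fixed.

\section{Main results}

\subsection{BMO inequalities}
The following theorem contains \cite[Theorem 2.1]{HRS26}.

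\begin{thm}\label{thm:main}
Let $d\ge1$ and $-2<s<d$.
\begin{enumerate}[(i)]
\item\label{it:neg} Suppose $(d,s)\ne(1,0)$. There are zero-mean $f,g\in C_c^\infty(\R^d)$ such that, for every $M>0$, some $v\in C_c^\infty(\R^d;\R^d)$ satisfies
\begin{equation}\label{eq:neg}
\frac{|\Cm_v(f,g)|}{\Big(\|\nabla v\|_{\BMO}+\|\Dm^{\frac{d-s}{2}}v\|_{L^{\frac{2d}{d-s-2}}}\indic_{s<d-2}\Big)\|f\|_{\dot H^{\frac{s-d}{2}}}\|g\|_{\dot H^{\frac{s-d}{2}}}}\ge M.
\end{equation}
\item\label{it:pos} Suppose $(d,s)=(1,0)$. Let $v:\R\to\R$ be continuous with $[v]_Z<\infty$, and let $f,g\in\Sc(\R)$ have zero mean. Then the integral below converges absolutely, and
\begin{equation}\label{eq:pos}
\bigg|\int_{\R^2}\frac{v(x)-v(y)}{x-y}f(x)g(y)\,dx\,dy\bigg|\le\frac{\pi}{\log2}\,[v]_Z\,\|f\|_{\dot H^{-\frac12}}\|g\|_{\dot H^{-\frac12}}.
\end{equation}
This applies to every $v$ with $v'\in\BMO$, for which $[v]_Z\le2\|v'\|_{\BMO}$.
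\end{enumerate}
\end{thm}

The two parts are proved in Sections \ref{ssec:neg} and \ref{ssec:pos}. The reason for the dichotomy is that $\|\nabla v\|_{\BMO}$ does not see linear fields. An estimate in terms of it can hold only if linear fields leave the energy of zero-mean functions unchanged to first order, and this singles out the logarithm on the line. The proof of \ref{it:neg} treats all the other pairs $(d,s)$ together. In particular, it covers $s=0$, $d\ge2$, where the permutation-symmetric test function of \cite[Section 3.1]{HRS26} gives a vanishing leading term.

\subsection{Regularity trade-off}
Now let $\g$ be a real, even tempered distribution. Assume that away from the origin its Fourier transform is a nonnegative, nonincreasing function $\hat\g(|\xi|)$ that is not identically zero. This covers the admissible potentials of \cite[Assumption 2.2]{HRS26}, apart from the trivial case in which all the energies below vanish. As in \cite[Section 3.3]{HRS26}, for $\hat f,\hat g$ compactly supported away from the origin, we use the expressions
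\begin{equation}\label{eq:desym}
\Cm_v(f,g)=\int_{\R^d}v\cdot\big(f\,\nabla\g*g+g\,\nabla\g*f\big),\qquad \|f\|_{\g_t}^2=t^d\int_{\R^d}\hat\g(t|\xi|)|\hat f(\xi)|^2d\xi.
\end{equation}
Given $\sigma:[0,\infty)\to[0,\infty]$, let $\sigma(\Dm)$ be the multiplier with symbol $\sigma(|\xi|)$. The next statement is \cite[Theorem 2.3]{HRS26}.

\begin{thm}\label{thm:trade}
Fix $t>0$ and $p\in[1,\infty]$. Set $S(r)\coloneqq\max_{0\le n\le m}\|\sigma^{(n)}\|_{L^\infty([r-1,r+1])}$, where $m=0$ if $p\ge2$ and $m=d+1$ if $p<2$. Suppose that $r^2\hat\g(r)\to0$ and $S(r)\hat\g(tr)^{1/2}\to0$ as $r\to\infty$. Then for every $M>0$ there are a Schwartz field $v$ and zero-mean Schwartz functions $f,g$ such that
\begin{equation}\label{eq:trade}
|\Cm_v(f,g)|>M\big(\|\nabla v\|_{L^\infty}+\|\sigma(\Dm)v\|_{L^p}\big)\|f\|_{\g_t}\|g\|_{\g_t}.
\end{equation}
\end{thm}

The proof, in Section \ref{ssec:trade}, keeps the frequency localization of \cite{HRS26}. We give $v$ and $f$ opposite phases, so that their product is independent of the frequency. This removes the need to enumerate frequency interactions.

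\section{Counterexamples and the logarithmic endpoint}

\subsection{Proof of Theorem \ref{thm:main}\ref{it:neg}}\label{ssec:neg}
We first show that a linear field can be cut off at arbitrarily small cost.

\begin{lemma}\label{lem:cut}
For every $d\times d$ matrix $A$, there are $v_n\in C_c^\infty(\R^d;\R^d)$ with $v_n(x)=Ax$ on $B$ and $\|v_n\|_{\dot H^{d/2+1}}\to0$.
\end{lemma}

\begin{proof}
Take $w\in C_c^\infty$ with $w(x)=Ax$ on $B$, and put $w_\lambda\coloneqq\lambda w(\cdot/\lambda)$ for $\lambda\ge1$. Each $w_\lambda$ equals $Ax$ on $B$. With $W\coloneqq\Dm^{d/2+1}w\in L^2\cap L^\infty$, we have
\[
\Dm^{d/2+1}w_\lambda=\lambda^{-d/2}W(\cdot/\lambda).
\]
These functions have constant $L^2$ norm and tend to zero uniformly as $\lambda\to\infty$, so they tend to zero weakly in $L^2$. By Mazur's lemma \cite[Corollary 3.8]{Bre11}, a sequence of finite convex combinations of them tends to zero in norm. Let $v_n$ be the corresponding convex combinations of the $w_\lambda$.
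\end{proof}

Next we choose the test functions. Let $k(z)\coloneqq z_1^2|z|^{-s-2}$, which is locally integrable because $s<d$. Let $f=\p_1\varphi$ and $g=\p_1\psi$ with $\varphi,\psi\in C_c^\infty(B)$. These functions have zero mean, and their $\dot H^{\frac{s-d}{2}}$ norms are finite because $s>-2$. Since $\nabla\g(z)=-z|z|^{-s-2}$, every field $v$ that equals $x_1e_1$ on $B$ gives the same value
\begin{equation}\label{eq:a}
\Cm_v(f,g)=-\int_{(\R^d)^2}k(x-y)f(x)g(y)\,dx\,dy=\big\langle(\p_1^2k)*\psi,\varphi\big\rangle\eqqcolon a.
\end{equation}
The distribution $\p_1^2k$ is nonzero on $B$. Indeed, if $d\ge2$, it is smooth and positive near $e_2/2$. If $d=1$, then $s\ne0$, so $k=|z|^{-s}$ is even and nonconstant, hence not affine. Choose $\varphi$ with $\langle\p_1^2k,\varphi\rangle\ne0$, and let $\psi$ be a sufficiently narrow mollifier. Then $a\neq0$.

Finally, we use the Sobolev inequalities \cite[Theorems 1.38 and 1.48]{BCD11}
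\[
\|u\|_{L^{\frac{2d}{d-2b}}}\lesssim\|u\|_{\dot H^b}\quad(0\le b<\tfrac d2),\qquad \|u\|_{\BMO}\lesssim\|u\|_{\dot H^{d/2}}.
\]
When $s<d-2$, the first applies with $b=\frac{s+2}{2}$. Hence
\begin{equation}\label{eq:sob}
\|\nabla v\|_{\BMO}+\|\Dm^{\frac{d-s}{2}}v\|_{L^{\frac{2d}{d-s-2}}}\indic_{s<d-2}\lesssim\|v\|_{\dot H^{d/2+1}}.
\end{equation}
Take $v=v_n$ from Lemma \ref{lem:cut} with $Ax=x_1e_1$. The numerator in \eqref{eq:neg} equals $|a|>0$ for all $n$. The denominator is positive, and it tends to zero by \eqref{eq:sob}. \qed

\begin{remark}
One may take explicitly $v_n=\frac1n\sum_{j=1}^nw_{2^j}$. Indeed, summing the bounds $|\xi|^{d+1}|\widehat{w_\lambda}(\xi)|\lesssim\min(|\lambda\xi|,|\lambda\xi|^{-1})$ gives $|\xi|^{d+1}|\widehat{v_n}(\xi)|\lesssim\frac1n\min(2^n|\xi|,1,|\xi|^{-1})$. Hence $\|v_n\|_{\dot H^{d/2+1}}\lesssim n^{-1/2}$, and the quotient in \eqref{eq:neg} is at least a constant times $\sqrt n$.
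\end{remark}

\subsection{Proof of Theorem \ref{thm:main}\ref{it:pos}}\label{ssec:pos}
If $v'\in\BMO$ and $c$ is the mean of $v'$ over $[x-t,x+t]$, then
\[
|D_tv(x)|=\bigg|\int_x^{x+t}(v'-c)-\int_{x-t}^x(v'-c)\bigg|\le2t\|v'\|_{\BMO}.
\]
It remains to prove \eqref{eq:pos}. Denote the integral there by $I$.

\medskip
\noindent\textbullet\ \emph{Convergence.} The difference quotient $q(x,h)\coloneqq(v(x+h)-v(x))/h$ satisfies
\[
|q(x,2h)-q(x,h)|=\frac{|D_{|h|}v(x+h)|}{2|h|}\le\frac{[v]_Z}{2}.
\]
Doubling or halving $h$ until $1\le|h|<2$, we get $|q(x,h)|\lesssim1+\big|\log|h|\big|+\max_{[x-2,x+2]}|v|$. Taking $x=0$ shows that $|v(h)|\lesssim\jp{h}^{3/2}$. Therefore $|q(x,h)|\lesssim\jp{x}^{3/2}+\big|\log|h|\big|$, and $I$ converges absolutely.

\medskip
\noindent\textbullet\ \emph{Passage to the half-plane.} For $\Im z\ge0$, set
\[
F(z)\coloneqq\int_0^\infty\hat f(\xi)e^{2\pi iz\xi}d\xi,\qquad G(z)\coloneqq\int_0^\infty\hat g(\xi)e^{2\pi iz\xi}d\xi,\qquad\Phi\coloneqq FG.
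\]
Since $\hat f(0)=\hat g(0)=0$, two integrations by parts show that $F,F',G,G'$ are $O(\jp{z}^{-2})$. Thus $\Phi$ and $\Phi'$ are $O(\jp{z}^{-4})$. On the real line, $2F=f+iHf$ and $2G=g+iHg$, where $Hf(x)\coloneqq\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{x-y}dy$. For Schwartz functions this principal value converges uniformly in $x$. Restricting $I$ to $|x-y|>\varepsilon$, separating $v(x)$ from $v(y)$, and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:hankel}
I=\pi\int_\R v\,(fHg+gHf)=4\pi\Im\int_\R v\,\Phi.
\end{equation}

\medskip
\noindent\textbullet\ \emph{A reproducing formula.} Write $\Phi_t(x)\coloneqq\Phi(x+it)$. We claim that
\begin{equation}\label{eq:repro}
\int_0^\infty D_t\Phi_t(x)\,\frac{dt}{t}=-(\log2)\,\Phi(x),\qquad x\in\R.
\end{equation}
If $\Phi(z)$ is replaced by $e^{2\pi i\lambda z}$ with $\lambda>0$, the substitution $\tau=2\pi\lambda t$ reduces the claim to
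\[
\int_0^\infty2(1-\cos\tau)e^{-\tau}\,\frac{d\tau}{\tau}=\log2.
\]
This is the case $\beta=1$ of $\int_0^\infty2(1-\cos\beta\tau)e^{-\tau}\frac{d\tau}{\tau}=\log(1+\beta^2)$, which follows by differentiating in $\beta$. The product $FG$ is an absolutely convergent superposition of such exponentials, so Fubini's theorem gives \eqref{eq:repro}.

\medskip
\noindent\textbullet\ \emph{Conclusion.} The bound on $\Phi'$ gives $t^{-1}|D_t\Phi_t(x)|\lesssim(1+|x|+t)^{-4}$, which is integrable against $\jp{x}^{3/2}dx\,dt$ on $\R\times(0,\infty)$. We may therefore integrate \eqref{eq:repro} against $v$, exchange the integrals, and move $D_t$ onto $v$ by translating $x$. With \eqref{eq:hankel}, this yields
\begin{equation}\label{eq:exact}
I=-\frac{4\pi}{\log2}\,\Im\int_0^\infty\!\!\int_\R\frac{D_tv(x)}{t}\,F(x+it)\,G(x+it)\,dx\,dt.
\end{equation}
By Plancherel's theorem and the evenness of $|\hat f|$,
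\[
\int_0^\infty\!\!\int_\R|F(x+it)|^2dx\,dt=\int_0^\infty\frac{|\hat f(\xi)|^2}{4\pi\xi}\,d\xi=\frac14\|f\|_{\dot H^{-\frac12}}^2,
\]
and likewise for $G$. Since $|D_tv|/t\le[v]_Z$, the Cauchy--Schwarz inequality in \eqref{eq:exact} gives \eqref{eq:pos}. \qed

\subsection{Proof of Theorem \ref{thm:trade}}\label{ssec:trade}
Let $\hat\phi$ be smooth, even, positive for $|\xi|<\frac12$, and zero elsewhere. Let $\hat g=-i\xi_1\chi$, where $\chi\geq0$ is a nonzero smooth radial function supported in an annulus inside $B\setminus\{0\}$ on which $\hat\g>0$. Then $\phi$ and $g$ are real, and
\[
a\coloneqq\int_{\R^d}\phi^2\,\p_1\g*g=2\pi\int_{\R^d}(\hat\phi*\hat\phi)\,\xi_1^2\,\hat\g\,\chi>0.
\]
For large $r$, put $f_r\coloneqq\phi\,e^{2\pi i(r+\frac12)x_1}$ and $v_r\coloneqq\overline{f_r}\,e_1$. Both have Fourier support in $\{r\le|\xi|\le r+1\}$, and $v_rf_r=\phi^2e_1$. By \eqref{eq:desym} and Plancherel's theorem,
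\[
|\Cm_{v_r}(f_r,g)-a|\le\|g\|_{L^\infty}\|\phi\|_{L^2}\|\p_1\g*f_r\|_{L^2}\lesssim r\hat\g(r)\to0.
\]
On the other hand,
\[
\|f_r\|_{\g_t}\lesssim\hat\g(tr)^{1/2},\qquad\|\nabla v_r\|_{L^\infty}\lesssim r,\qquad\|\sigma(\Dm)v_r\|_{L^p}\lesssim S(r).
\]
For $p\ge2$, the last bound is the Hausdorff--Young inequality. For $p<2$, it follows from $|\sigma(\Dm)v_r(x)|\lesssim S(r)\jp{x}^{-d-1}$, obtained by integrating by parts $d+1$ times in the Fourier inversion formula. By hypothesis, $(r+S(r))\hat\g(tr)^{1/2}\to0$. So the right-hand side of \eqref{eq:trade} tends to zero, while the left-hand side tends to $a$.

To obtain real examples, split $v_r$ and $f_r$ into real and imaginary parts. This increases none of the seminorms, and for large $r$ one of the four resulting terms has modulus at least $a/8$. \qed

\section{Remaining questions}\label{sec:RQ}

Theorem \ref{thm:main}\ref{it:neg} is the reason that \cite[Theorems 2.6 and 2.8]{HRS26} treat critical densities through a \emph{defective} estimate with a logarithmic loss. See \cite{JQWZ26} for later work at bounded density. We do not know how to simplify those arguments to a comparable degree.

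Lemma \ref{lem:cut} does show that such an estimate must contain a term that detects linear fields. Take the Coulomb case $d=3$, $s=1$, and place the particles and a smooth density $\mu$ in $B$, with nonzero modulated energy. Let $v_n(x)=x$ on $B$ be given by the lemma. The commutator tested on $\mu_N-\mu$ is then a fixed nonzero multiple of the modulated energy. Meanwhile $\|v_n\|_{\dot H^{d/2+1}}$ and $\|\nabla v_n\|_{\BMO}$ tend to zero, and hence so does the Zygmund seminorm of $v_n$. The homogeneous seminorms in \cite[Theorem 2.6]{HRS26} therefore have to be supplemented by a low-frequency norm of $v$. It would be useful to determine the weakest such norm that suffices.

\end{document}
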